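\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\IBr}{IBr}
\newcommand{\proj}{\textrm{-}\mathrm{proj}}
\newcommand{\m}{\mathfrak{m}}

\title{A short proof of the $\tau$-tilting finiteness criterion for\\ group algebras over generalized symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$, $H$ a subgroup of $\mathfrak{S}_n$, and $m$ a positive integer whose $p$-part is at least $n$. We show that if $k[(\mathbb{Z}/m\mathbb{Z})^n\rtimes H]$ is $\tau$-tilting finite, then every nontrivial $p$-regular element of $H$ is a transposition. This gives a short proof of Hiramae's theorem that, for a $p'$-group $H$, this algebra is $\tau$-tilting finite exactly when the $p$-hyperfocal subgroup has rank at most one. It also strengthens his criterion for $\tau$-tilting infiniteness. The proof lifts a presilting complex to a matrix of polynomials and evaluates it at a zero of its determinant.
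\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$. Algebras and their left modules are finite dimensional, apart from polynomial rings and the modules built from them in Section 3.

The study of \textit{$\tau$-tilting finite algebras} was begun by Demonet, Iyama and Jasso \cite{DIJ}. Among these algebras are all tame blocks of group algebras, by Eisele, Janssens and Raedschelders \cite{EJR}. Hiramae and Kozakai \cite{HK} conjectured that the \textit{$p$-hyperfocal subgroup} of a finite group decides whether its group algebra is $\tau$-tilting finite, and they proved this for semidirect products of abelian $p$-groups by abelian $p'$-groups. Hiramae \cite{H} then treated the groups
$$G:=(\mathbb{Z}/m\mathbb{Z})^n\rtimes H,$$
where $H\leq\mathfrak{S}_n$ permutes the coordinates and $m=p^lm'$ with $p\nmid m'$. We keep this notation throughout. Our purpose is to give a simpler proof of his results, by way of the following theorem.

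\begin{thm}[See Theorem \ref{regular}]\label{iregular}
If $p^l\geq n$ and $kG$ is $\tau$-tilting finite, then every nontrivial $p$-regular element of $H$ is a transposition.
\end{thm}

The two theorems on group algebras in \cite{H} follow quickly. They are Theorems 1.3 and 1.4 there, the second being the main result.

\begin{thm}[See Corollary \ref{main1}]\label{imain1}
The algebra $kG$ is $\tau$-tilting infinite whenever $p^l\geq n$ and $\#\IBr H\geq\min\{p,3\}$.
\end{thm}

\begin{thm}[See Theorem \ref{main2}]\label{imain2}
Let $p^l\geq n$, let $H$ be a $p'$-group, and let $R$ be the $p$-hyperfocal subgroup of $G$. Then $kG$ is $\tau$-tilting finite if and only if the rank of $R$ is at most $1$.
\end{thm}

We take two ideas from \cite{H}. One is to pass to the quotient $\mathcal{C}\rtimes H$ of $kG$, where $\mathcal{C}$ is the coinvariant algebra. The other is to show that a suitable difference of two projective modules of equal dimension is not the class of a two-term presilting complex. For this, Hiramae proves that $\mathcal{C}\rtimes H$ is selfinjective, finds its Nakayama permutation, and computes its Cartan matrix from the composition factors of $\mathcal{C}$. He then uses that $g$-vectors determine two-term presilting complexes, together with a criterion for a silting complex to be tilting.

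We need none of these steps. We lift the differential of the complex to a square matrix of polynomials on $k^n$. Its determinant vanishes at the origin, hence on a hypersurface through the origin. At a general point of this hypersurface at most two coordinates agree, so the stabilizer has order at most two. At such a point the presilting condition forces the matrix to be invertible, which is a contradiction.

The lifting of presilting complexes by Nakayama's lemma is a known device; see \cite{EJR} and, for Noetherian algebras, \cite{K,IK}. That only reflections matter in codimension one is a familiar principle for skew group rings (cf.\ \cite{Au}). What we add is the determinant argument of Proposition \ref{key}, which we have not found in the literature. No result of \cite{H} or \cite{HK} is used in the proofs.

\medskip
\noindent\textbf{Notation.} Unadorned tensor products are over $k$. For an algebra $\Lambda$, we write $K_0(\Lambda\proj)$ for the Grothendieck group of projective $\Lambda$-modules and $K^b(\Lambda\proj)$ for their bounded homotopy category. The set of irreducible $p$-Brauer characters of $H$ is $\IBr H$. An element is \textit{$p$-regular} if its order is prime to $p$. The \textit{rank} of a finite abelian group is its minimal number of generators.

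\section{Preliminaries}

This section lists the results that we quote. Besides these, we use only textbook algebra, notably Nakayama's lemma and the Nullstellensatz.

\subsection{$\tau$-Tilting finite algebras}

An algebra $\Lambda$ is \textit{$\tau$-tilting finite} if it has finitely many isoclasses of basic support $\tau$-tilting modules in the sense of \cite{AIR}. We use this notion only through the next two theorems. A \textit{brick} is a module whose endomorphism algebra is $k$.

\begin{thm}[{\cite[Theorem 4.2]{DIJ}}]\label{brick}
An algebra is $\tau$-tilting finite if and only if it has finitely many isoclasses of bricks. In particular, quotients of $\tau$-tilting finite algebras are $\tau$-tilting finite.
\end{thm}

A \textit{two-term complex} $T=(P\xrightarrow{d}Q)$ consists of projective $\Lambda$-modules in degrees $-1$ and $0$. Its class is $[T]:=[Q]-[P]\in K_0(\Lambda\proj)$. It is \textit{presilting} if $\Hom_{K^b(\Lambda\proj)}(T,T[1])=0$, which by the definition of homotopy means that
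\begin{equation}\label{presilt}
\Hom_\Lambda(P,Q)=\End_\Lambda(Q)\,d+d\,\End_\Lambda(P).
\end{equation}
It is \textit{silting} if it also generates $K^b(\Lambda\proj)$ as a thick subcategory.

\begin{thm}[{\cite{DIJ}, \cite[Theorem 4.7]{A}, \cite[Theorem 2.27]{AI}}]\label{fan}
If $\Lambda$ is $\tau$-tilting finite, then every $\theta\in K_0(\Lambda\proj)$ is the class of a two-term presilting complex.
\end{thm}

In detail, \cite[Theorem 4.7]{A} says that $\theta=\sum_i a_i[T_i]$ with real $a_i\geq0$, where the $T_i$ are the indecomposable summands of some basic two-term silting complex. By \cite[Theorem 2.27]{AI} the $[T_i]$ form a $\mathbb{Z}$-basis of $K_0(\Lambda\proj)$. So the $a_i$ are integers, and $\bigoplus_iT_i^{\oplus a_i}$ is the required complex.

\subsection{Group algebras}

The \textit{$p$-hyperfocal subgroup} of a finite group $\Gamma$ is the intersection of a Sylow $p$-subgroup with $O^p(\Gamma)$, the smallest normal subgroup of $p$-power index. We need two classical facts.

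\begin{thm}\label{classical}
Let $\Gamma$ be a finite group.
\begin{enumerate}
\item \textup{(Brauer; see \cite{Al})} The rank $\#\IBr\Gamma$ of the free abelian group $K_0(k\Gamma\proj)$ is the number of conjugacy classes of $p$-regular elements of $\Gamma$.
\item \textup{(Higman \cite{Hig})} If the Sylow $p$-subgroups of $\Gamma$ are cyclic, then $k\Gamma$ has finitely many isoclasses of indecomposable modules.
\end{enumerate}
\end{thm}

\section{Determinants and presilting complexes}

Let $S:=k[x_1,\ldots,x_n]$, the ring of polynomial functions on $k^n$. The group $H$ permutes the coordinates of $k^n$ and the variables of $S$. Let $Z:=k[E_1,\ldots,E_n]\subseteq S$, where the $E_i$ are the elementary symmetric polynomials, and let $\m$ be the ideal $(E_1,\ldots,E_n)$ of $Z$. Each $x_i$ is a root of the monic polynomial $\prod_j(t-x_j)$, whose other coefficients lie in $\m$. Hence
\begin{equation}\label{finite}
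S\text{ is a finitely generated }Z\text{-module, and }x_i^n\in\m S\text{ for all }i.
\end{equation}

Put $\mathcal{C}:=S/\m S$, and let $A:=\mathcal{C}\rtimes H$ be the skew group algebra. For a $kH$-module $U$, put $\widetilde{U}:=A\otimes_{kH}U=\mathcal{C}\otimes U$. The $x_i$ generate a nilpotent ideal of $A$ with quotient $kH$. Therefore $U\mapsto\widetilde{U}$ is a bijection from the isoclasses of projective $kH$-modules to those of projective $A$-modules, and we identify $K_0(A\proj)$ with $K_0(kH\proj)$.

For $kH$-modules $U$ and $W$, put
$$X(U,W):=\Hom_{S\rtimes H}(S\otimes U,S\otimes W)=\Hom_{kH}(U,S\otimes W).$$
Its elements are matrices with entries in $S$. More precisely, they are the polynomial maps $f:k^n\to\Hom_k(U,W)$ such that $f(hv)=hf(v)h^{-1}$ for all $h\in H$ and $v\in k^n$. We can reduce such a matrix modulo $\m S$ or evaluate it at a point, and both operations respect composition. Write $H_v$ for the stabilizer of $v\in k^n$ in $H$.

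\begin{lem}\label{fibres}
Let $U$ and $W$ be projective $kH$-modules and $X:=X(U,W)$.
\begin{enumerate}
\item The $Z$-module $X$ is finitely generated.
\item Reduction modulo $\m S$ induces an isomorphism $X/\m X\cong\Hom_A(\widetilde{U},\widetilde{W})$.
\item For each $v\in k^n$, evaluation at $v$ maps $X$ onto $\Hom_{kH_v}(U,W)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The ring $Z$ is Noetherian, and $X$ is a submodule of $S\otimes\Hom_k(U,W)$, which is finitely generated by \eqref{finite}.

(b) Apply the exact functor $\Hom_{kH}(U,-)$ to the exact sequence
$$(S\otimes W)^{\oplus n}\xrightarrow{(E_1,\ldots,E_n)}S\otimes W\longrightarrow\widetilde{W}\longrightarrow0,$$
and note that $\Hom_{kH}(U,\widetilde{W})=\Hom_A(\widetilde{U},\widetilde{W})$.

(c) Clearly $f(v)$ commutes with $H_v$ for $f\in X$. Conversely, let $\varphi\in\Hom_{kH_v}(U,W)$, and let $F$ be the $kH$-module of all functions from the orbit $Hv$ to $W$. Sending $u$ to the function $hv\mapsto h\varphi(h^{-1}u)$ defines a $kH$-homomorphism $U\to F$. The restriction map $S\otimes W\to F$ is surjective by polynomial interpolation. As $U$ is projective, our homomorphism lifts to some $f:U\to S\otimes W$, and then $f(v)=\varphi$.
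\end{proof}

\begin{lem}\label{linear}
Let $b:U\to W$ be a homomorphism of modules over an algebra, with
$$\Hom(U,W)=\End(W)\,b+b\,\End(U).$$
If $U\cong W$, then $b$ is an isomorphism.
\end{lem}
\begin{proof}
We may assume that $U=W$. Put $B:=\End(U)$, and let $N:=B\cdot\Ker b$ be the $B$-submodule of $U$ generated by $\Ker b$. Then $N=(Bb+bB)\cdot\Ker b=bN$. So $b$ is surjective, hence injective, on the finite dimensional space $N$. Since $\Ker b\subseteq N$, we get $\Ker b=0$.
\end{proof}

\begin{prop}\label{key}
Let $U$ and $W$ be projective $kH$-modules which become isomorphic on restriction to every subgroup of $H$ that is trivial or generated by a transposition. If there is a presilting complex $\widetilde{U}\xrightarrow{d}\widetilde{W}$ over $A$, then $U\cong W$ as $kH$-modules.
\end{prop}
\begin{proof}
By Lemma \ref{fibres} (b), we can lift $d$ to some $f\in X:=X(U,W)$. Consider the $Z$-submodule
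$$Y:=X(W,W)\,f+f\,X(U,U)$$
of $X$. By \eqref{presilt} and Lemma \ref{fibres} (b), we have $X=Y+\m X$. By Lemma \ref{fibres} (a) and Nakayama's lemma, there is $z\in1+\m$ with $zX\subseteq Y$. Evaluating this inclusion and using Lemma \ref{fibres} (c), we obtain
\begin{equation}\label{point}
\Hom_{kH_v}(U,W)=\End_{kH_v}(W)\,f(v)+f(v)\,\End_{kH_v}(U)\qquad\text{whenever }z(v)\neq0.
\end{equation}

Suppose that $U\not\cong W$. Since $\dim_kU=\dim_kW$, we can choose bases and form $\det f\in S$. The map $f(0)$ is $kH$-linear, so it is not invertible, and $\det f$ vanishes at $0$. Choose an irreducible polynomial $\pi$ which divides $\det f$ and vanishes at $0$ (if $\det f=0$, take $\pi=x_1$).

Since $z(0)=1$, the polynomial $\pi$ does not divide $z$. It divides at most one of the pairwise nonproportional linear forms $x_i-x_j$ $(i<j)$. Let $y$ be the product of $z$ and all those forms that $\pi$ does not divide. Then $\pi\nmid y$, so the Nullstellensatz gives a point $v\in k^n$ with $\pi(v)=0$ and $y(v)\neq0$.

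At this point $z(v)\neq0$, and $v_i=v_j$ holds for at most one pair $i<j$. Thus $H_v$ is trivial or generated by a transposition, and so $U\cong W$ as $kH_v$-modules. By \eqref{point} and Lemma \ref{linear}, $f(v)$ is invertible. But $\det f(v)=0$ because $\pi(v)=0$, a contradiction.
\end{proof}

\section{When $k[(\mathbb{Z}/m\mathbb{Z})^n\rtimes H]$ is $\tau$-tilting finite}

\subsection{A necessary condition}

A count of conjugacy classes now provides modules to which Proposition \ref{key} applies.

\begin{thm}\label{regular}
If $p^l\geq n$ and $kG$ is $\tau$-tilting finite, then every nontrivial $p$-regular element of $H$ is a transposition.
\end{thm}
\begin{proof}
By \eqref{finite}, we have $(1+x_i)^m=(1+x_i^{p^l})^{m'}=1$ in $\mathcal{C}$. So there is an algebra surjection $kG\to A$ which is the identity on $H$ and sends the $i$-th standard generator of $(\mathbb{Z}/m\mathbb{Z})^n$ to $1+x_i$. By Theorem \ref{brick}, $A$ is $\tau$-tilting finite.

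Let $t_1,\ldots,t_c$ represent the $H$-conjugacy classes of $p$-regular transpositions in $H$; thus $c=0$ if $p=2$. Writing $U^t$ for the subspace fixed by $t$, define a homomorphism
$$\rho:K_0(kH\proj)\to\mathbb{Z}^{c+1},\qquad[U]\mapsto(\dim_kU,\,\dim_kU^{t_1},\,\ldots,\,\dim_kU^{t_c}).$$
We claim that $\rho$ is injective. Let $\theta\in\Ker\rho$. By Theorem \ref{fan}, there are projective $kH$-modules $U,W$ with $\theta=[W]-[U]$ and a presilting complex $\widetilde{U}\to\widetilde{W}$. Since $\rho(\theta)=0$, we have $\dim_kU=\dim_kW$. Let $t\in H$ be a transposition. If $p=2$, then $U$ and $W$ are both free over the local algebra $k\langle t\rangle$. If $p\neq2$, then $t$ is conjugate to some $t_i$, so its eigenvalues $\pm1$ have the same multiplicities on $U$ and on $W$. In both cases $U\cong W$ as $k\langle t\rangle$-modules. Proposition \ref{key} gives $\theta=0$, proving the claim.

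By Theorem \ref{classical} (a), $H$ therefore has at most $c+1$ classes of $p$-regular elements. These must be the classes of $1,t_1,\ldots,t_c$.
\end{proof}

\subsection{Main results}

\begin{cor}\label{main1}
The algebra $kG$ is $\tau$-tilting infinite whenever $p^l\geq n$ and $\#\IBr H\geq\min\{p,3\}$.
\end{cor}
\begin{proof}
Suppose that $kG$ is $\tau$-tilting finite, and apply Theorem \ref{regular}. If $p=2$, then $1$ is the only $p$-regular element of $H$, so $\#\IBr H=1$. If $p\neq2$, then $H$ contains no two disjoint transpositions, since their product would be $p$-regular. Any two distinct transpositions in $H$ thus generate a copy of $\mathfrak{S}_3$, in which they are conjugate. So $\#\IBr H\leq2$. Both cases contradict the assumption.
\end{proof}

\begin{thm}\label{main2}
Let $p^l\geq n$, let $H$ be a $p'$-group, and let $R$ be the $p$-hyperfocal subgroup of $G$. The following are equivalent:
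\begin{enumerate}
\item $kG$ is $\tau$-tilting finite.
\item $H$ is trivial or generated by a transposition.
\item The rank of $R$ is at most $1$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $G=P\rtimes K$, where $P:=(\mathbb{Z}/p^l\mathbb{Z})^n$ is the Sylow $p$-subgroup and $K:=(\mathbb{Z}/m'\mathbb{Z})^n\rtimes H$ is a $p'$-group acting on $P$ through $H$.

(a)$\Rightarrow$(b). By Theorem \ref{regular}, every nontrivial element of $H$ is a transposition. So the sign homomorphism is injective on $H$, and $|H|\leq2$.

(b)$\Rightarrow$(a). The subgroup $C:=C_P(H)$ is central in $G$. It equals $P$ if $H=1$, and it is the kernel of $(a_1,\ldots,a_n)\mapsto a_i-a_j$ if $H=\langle(i\;j)\rangle$. Hence the Sylow $p$-subgroup $P/C$ of $G/C$ is cyclic. For $g\in C$, the element $g-1\in kG$ is central and nilpotent, so it acts as zero on every brick. Thus every brick over $kG$ is an indecomposable $k[G/C]$-module, and (a) follows from Theorems \ref{classical} (b) and \ref{brick}.

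(b)$\Leftrightarrow$(c). The normal closure $[P,H]K$ of $K$ has $p$-power index, and it lies in every normal subgroup of $p$-power index. So it equals $O^p(G)$, and $R=[P,H]$. This group is generated by the differences $e_i-e_j$ of standard generators of $P$ with $i,j$ in the same $H$-orbit. Hence $R\cong(\mathbb{Z}/p^l\mathbb{Z})^{n-r}$, where $r$ is the number of $H$-orbits on $\{1,\ldots,n\}$. Its rank is $n-r$; this also holds for $l=0$, since then $n=r=1$. Finally, $n-r\leq1$ is equivalent to (b).
\end{proof}

The identity $R=[P,H]$ and the removal of $C_P(H)$, both reproved above, also appear in \cite[Lemma 3.9 and Corollary 3.6]{HK}.

\begin{rem}
Theorem \ref{regular} is strictly stronger than Corollary \ref{main1}. For example, let $p=3$, $l\geq2$, and let $H$ be the alternating group in $\mathfrak{S}_4$. Then $\#\IBr H=2$ and $H$ is not a $p'$-group, so neither Theorem \ref{imain1} nor Theorem \ref{imain2} applies. Theorem \ref{regular} shows that $kG$ is $\tau$-tilting infinite.

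The extra strength is also used in Theorem \ref{main2}. For a $p'$-group $H$ with $kG$ $\tau$-tilting finite, Corollary \ref{main1} gives only $|H|\leq2$. The proof of Theorem 4.11 in the arXiv version of \cite{H} passes directly from this to the rank of $R$ being at most $1$, but $R$ has rank $2$ for $H=\langle(1\;2)(3\;4)\rangle$. Such groups can be excluded by \cite[Theorem 3.10]{HK}; in our proof they need no separate treatment.
\end{rem}

\end{document}
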